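# A short proof of the representability and flatness theorems for quantum backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Terilla and Tradler attach a moduli functor QFT to a quantum background. They prove that it is homotopy representable, and that in the smooth formal case it carries a flat quantum superconnection. We give short, self-contained proofs of both results, using only the Baker–Campbell–Hausdorff formula and the contraction principle. The proof also produces an explicit natural deformation retraction of the functor of solutions onto a strictly representable subfunctor.

## 1. Introduction

### 1.1 Setting

Let $k$ be a field of characteristic zero and let $\Lambda=k[[\hbar]]$. Everything is $\mathbb Z$-graded, signs follow the Koszul rule, and limits are taken degreewise.

A *quantum background* [PTT] consists of a graded associative unital $\Lambda$-algebra $P$ with $P/\hbar P$ graded commutative, a graded left $P$-module $N$, and elements $m\in P^1$, $\varphi\in N^0$ with $m^2=0$ and $m\varphi=0$. Both $P$ and $N$ are assumed free over $\Lambda$. We use only that they have no $\hbar$-torsion. Put
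$$\{x,y\}=\hbar^{-1}[x,y],\qquad \operatorname{ad}x=\{x,-\},\qquad b=\operatorname{ad}m,$$
$$I=\{x\in P: x\varphi=0\},\qquad C=P/I\cong P\varphi .$$
Then $(P,b,\{\,,\})$ is a dg Lie algebra. Since $N$ has no $\hbar$-torsion, $C$ is flat over $\Lambda$ and $\{I,I\}\subset I$. Since $m\in I$, the differential $b$ preserves $I$, and it acts on $C$ as $\hbar^{-1}m$. Let
$$H=H^*(C/\hbar C,\,b).$$

A *test ring* is a graded commutative $\Lambda$-algebra $A$ with a chosen nilpotent graded ideal $\mathfrak m$ containing $\hbar$. Maps are $\Lambda$-algebra maps respecting these ideals. A *dg test ring* also has a $\Lambda$-linear differential $d$ preserving $\mathfrak m$. The Artin parameter rings of [PTT] are dg test rings. If $A$ is a dg test ring, so is $A[u,du]$, with $|u|=0$ and ideal $\mathfrak m[u,du]$.

Write $P_A=P\otimes_\Lambda\mathfrak m$, and similarly $I_A$ and $C_A$. By flatness $I_A\subset P_A$, with quotient $C_A$. The *quantum master equation* for $\pi\in P_A^0$ is
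$$\big(e^{\pi/\hbar}me^{-\pi/\hbar}-\hbar e^{\pi/\hbar}d(e^{-\pi/\hbar})\big)\varphi=0\quad\text{in } C\otimes_\Lambda A .$$
The expression in parentheses stands for its commutator expansion $m-\gamma(\operatorname{ad}\pi)(D\pi)$, where
$$\gamma(z)=\frac{e^z-1}{z},\qquad D=b-d .$$
So the set of solutions is
$$\mathrm{QM}(A)=\{\pi\in P_A^0:\ \gamma(\operatorname{ad}\pi)(D\pi)\in I_A\}.\tag{1}$$

A *homotopy* of solutions is an element of $\mathrm{QM}(A[u,du])$. Its ends are its values at $(u,du)=(0,0)$ and $(1,0)$. Homotopies of dg maps into $A$ are defined in the same way. Let $\sim$ be the equivalence relation generated by homotopy, and put $\mathrm{QFT}(A)=\mathrm{QM}(A)/\!\sim$. A homotopy of maps carries a solution to a homotopy of solutions, so QFT is a functor on the homotopy category. Functors are extended to complete rings by inverse limits.

### 1.2 The results

**Theorem A** ([PTT, Theorem 3.4]). *The tangent space of* QFT *is $H$. Suppose it is finite dimensional, with homogeneous basis $\xi_1,\dots,\xi_r$. Let $R=\Lambda[[t_1,\dots,t_r]]$, where $|t_i|=-|\xi_i|$, and let $\mathfrak m_R=(\hbar,t_1,\dots,t_r)$. There are a differential $\delta$ on $R$ with $\delta(\mathfrak m_R)\subset\mathfrak m_R^2$ and a solution $\Pi\in\mathrm{QM}(R,\delta)$ such that $\tau\mapsto\tau\Pi$ induces a natural bijection*
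$$\operatorname{Hom}_{\rm dg}(R,A)/\!\sim\ \longrightarrow\ \mathrm{QFT}(A)$$
*for every dg test ring $A$.*

When $\delta=0$ the background is called *smooth formal*, and [PTT, Theorems 4.2, 4.4, 4.5] construct a flat quantum superconnection. This is Theorem B, stated and proved in Section 4.

Two points of interpretation are needed for the statements in [PTT] to be true. The master equation must be imposed in $P\varphi\otimes_\Lambda A$, and the differential on $P\varphi$ must be $\hbar^{-1}m$. Section 5 explains both. We add no hypothesis on the background.

### 1.3 Earlier proofs, and what is new

The only proof of Theorem A that I know in the literature is the original one. It checks quasi-smoothness and a Schlessinger condition, and then invokes Manetti's representability theorem [M1]. That theorem is developed over a field. It comes from a general theory of small extensions, homotopy quotients of functors, obstructions and inverse mapping theorems.

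A second proof can be assembled from other known results. Equation (1) is Manetti's Maurer–Cartan equation for the inclusion $I\subset P$ [M2]. One can describe it by an $L_\infty$ algebra [FM, Ba], pass to a minimal model, and apply the invariance of deformation functors under $L_\infty$ quasi-isomorphisms [Ko]. The middle step has short treatments in [Ge] and [GR]. The superconnection is built in [PTT] by a recursion on form degree, and it can also be obtained from the homological perturbation lemma.

What is new here is the proof, which takes place directly in the Baker–Campbell–Hausdorff group of $P$.

- One factorization in this group retracts all solutions onto a slice, by a homotopy given in closed form. This yields injectivity and surjectivity in Theorem A together.
- One line, equation (5), yields both $\delta^2=0$ and the master equation for $\Pi$.

We use no $L_\infty$ algebras, obstruction theory, perturbation lemma or general representability theorem. The conclusion is also stronger than Theorem A. Before any quotient is taken, $\tau\mapsto\tau\Pi$ has a natural left inverse $\rho$, and a natural homotopy joins $\rho(\pi)\Pi$ to $\pi$.

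Three ideas are borrowed. The two-sided gauge action is from [M2]. The gauge slice goes back to Kuranishi [Ku]. Cutting out an invariant locus by equations $y=Qy=0$, for a differential $Q$, is the elimination of generalized auxiliary fields of [BGST]; see also [GR].

## 2. Preparations

### A splitting

Write $C/\hbar C=\bar H\oplus\bar F\oplus b\bar F$, where $b\bar H=0$ and $b$ is injective on $\bar F$. Lift $\bar H$ and $\bar F$ to graded $k$-subspaces $H,F\subset P$, identifying the first with the cohomology $H$. Lift $I/\hbar I$ to a graded $k$-subspace $J\subset I$.

Then $J\oplus H\oplus F\oplus bF$ maps isomorphically onto $P/\hbar P$. Since $P$ has no $\hbar$-torsion and $\hbar$ is nilpotent in $A$,
$$P_A=I_A\oplus H_A\oplus F_A\oplus bF_A ,\tag{2}$$
where $H_A=H\otimes_k\mathfrak m$, $F_A=F\otimes_k\mathfrak m$, and $b$ is injective on $F_A$. The same holds with any $\mathfrak m^n$ in place of $\mathfrak m$.

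Put $W_A=H_A\oplus F_A$, and let $\operatorname{pr}:W_A\to H_A$ be the projection. Note that $bH\subset I+\hbar P$.

### Inverse functions

**Lemma 1.** *Let $M=M_0\supset M_1\supset\cdots$ and $M'=M'_0\supset M'_1\supset\cdots$ be complete, separated filtered abelian groups. Let $L:M\to M'$ be additive and map each $M_n$ bijectively onto $M'_n$. Let $g:M\to M'$ be any map such that $x-y\in M_n$ implies $g(x)-g(y)\in M'_{n+1}$. Then $L+g$ is bijective.*

*Proof.* The solutions of $Lx+g(x)=z$ are the fixed points of the contraction $x\mapsto L^{-1}(z-g(x))$. ∎

In Section 3 the filtration is by powers of $\mathfrak m$ and $g$ is a sum of iterated brackets. The condition on $g$ is then automatic.

### The master equation in terms of cosets

Let $G(A)$ be the nilpotent Lie algebra $P_A^0$ with the Baker–Campbell–Hausdorff group law
$$x\cdot y=x+y+\tfrac12\{x,y\}+\cdots,\qquad x^{-1}=-x .$$
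It has the subgroup $K(A)=I_A^0$. Write $x\equiv y$ if $x\cdot y^{-1}\in K(A)$. This equivalence relation is preserved by right multiplication and by maps of test rings.

Adjoin a variable $\varepsilon$ of degree $-1$, so that $\varepsilon^2=0$, and give $A[\varepsilon]$ the ideal $\mathfrak m[\varepsilon]$. The standard formula for the derivative of the exponential says that
$$x+\varepsilon y=\big(\varepsilon\,\gamma(\operatorname{ad}x)y\big)\cdot x\qquad(x\in P_A^0,\ y\in P_A^1).$$
Hence
$$x+\varepsilon y\equiv x+\varepsilon y'\iff\gamma(\operatorname{ad}x)(y-y')\in I_A .\tag{3}$$
The maps $b$ and $D$ are square-zero derivations preserving $I_A$. So $1+\varepsilon b$ and $1+\varepsilon D$ are automorphisms of $G(A[\varepsilon])$ that preserve $K(A[\varepsilon])$, and therefore preserve $\equiv$.

**Lemma 2.** *If $\pi\in\mathrm{QM}(A)$, $\kappa\in K(A)$ and $\sigma\in P_A^{-1}$, then $\kappa\cdot\pi\cdot D\sigma\in\mathrm{QM}(A)$.*

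*Proof.* Let $\theta=1+\varepsilon D$. By (1) and (3), $\pi$ is a solution exactly when $\theta\pi\equiv\pi$. Since $\theta$ fixes $D\sigma$,
$$\theta(\kappa\cdot\pi\cdot D\sigma)\equiv\theta\pi\cdot D\sigma\equiv\pi\cdot D\sigma\equiv\kappa\cdot\pi\cdot D\sigma .\qquad∎$$

## 3. Proof of Theorem A

Define the *slice* $S(A)=\mathrm{QM}(A)\cap W_A^0$.

### Step 1. QM deformation retracts onto $S$

Consider the map
$$I_A^0\times W_A^0\times F_A^{-1}\longrightarrow G(A),\qquad(\kappa,w,\sigma)\longmapsto\kappa\cdot w\cdot D\sigma .$$
Its linear part is $\kappa+(w-d\sigma)+b\sigma$, which is bijective by (2) because $d\sigma\in F_A$. By Lemma 1, every $\pi\in G(A)$ has a unique such factorization $\pi=\kappa\cdot w\cdot D\sigma$. By uniqueness, the factors are natural in $A$.

If $\pi$ is a solution, then so is $w=(-\kappa)\cdot\pi\cdot D(-\sigma)$, by Lemma 2. Thus $\rho(\pi)=w$ defines a natural retraction $\rho:\mathrm{QM}\to S$. By Lemma 2 over $A[u,du]$,
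$$(u\kappa)\cdot w\cdot D(u\sigma)\tag{4}$$
is a homotopy from $\rho(\pi)$ to $\pi$.

Both $\rho$ and the inclusion $S\subset\mathrm{QM}$ are natural, so they carry homotopies to homotopies, compatibly with ends. They therefore induce mutually inverse bijections
$$S(A)/\!\sim\ \cong\ \mathrm{QFT}(A),$$
where homotopies on the left are elements of $S(A[u,du])$.

This also computes the tangent space. Let $A=k[e]/(e^2)$, with $|e|=-j$, $\hbar=0$ and $d=0$. Over $A$ and $A[u,du]$ all brackets vanish. So for $w=x+f$, with components in $H$ and $F$, equation (1) reads $bf-dx-df=0$. By (2) this means $f=0$ and $dx=0$. Hence $S(A)=H^j$, and the two ends of every homotopy in $S$ agree. Thus $\mathrm{QFT}(A)=H^j$, with a solution corresponding to its cohomology class in $C/\hbar C$.

### Step 2. Solve the equation with $dw$ as an independent unknown

Assume now that $\dim H<\infty$. For a test ring $A$, with no differential, let
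$$X(A)=\{(w,v)\in W_A^0\times W_A^1:\ \gamma(\operatorname{ad}w)(bw-v)\in I_A\}.$$
If $A$ has a differential, then $w\in S(A)$ if and only if $(w,dw)\in X(A)$.

The map
$$W_A^0\times W_A^1\to H_A^0\times C_A^1,\qquad(w,v)\mapsto\big(\operatorname{pr}w,\ \gamma(\operatorname{ad}w)(bw-v)\bmod I_A\big)$$
has linear part $(x+f,v)\mapsto(x,\ bx+bf-v)$, which is bijective by (2). By Lemma 1 the map itself is bijective. So $(w,v)\mapsto\operatorname{pr}w$ is a natural bijection $X(A)\cong H_A^0$.

Put $\mathbf x=\sum_i\xi_i\otimes t_i$. Maps $\tau:R\to A$ correspond bijectively to elements $\tau\mathbf x\in H_A^0$. Let $(\Pi,V)\in X(R)=\varprojlim X(R/\mathfrak m_R^n)$ be the element with $\operatorname{pr}\Pi=\mathbf x$. Then:

> Every $(w,v)\in X(A)$ equals $(\tau\Pi,\tau V)$ for a unique $\tau:R\to A$, namely the one with $\tau\mathbf x=\operatorname{pr}w$.

Define a continuous $\Lambda$-linear derivation $\delta$ of $R$, of degree one, by
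$$\delta\mathbf x=\operatorname{pr}V .$$
Over $R/\mathfrak m_R^2$ the pair $(\mathbf x,0)$ lies in $X$, because $bH\subset I+\hbar P$. Hence $V$ vanishes modulo $\mathfrak m_R^2$, and $\delta(\mathfrak m_R)\subset\mathfrak m_R^2$.

### Step 3. $(R,\delta)$ represents $S$

We claim that if $(w,v)\in X(A)$, then $(w+\varepsilon v,\,v)\in X(A[\varepsilon])$.

By (3), the hypothesis says $(1+\varepsilon b)w\equiv w+\varepsilon v$. Let $\eta$ be a second variable of degree $-1$. Using the hypothesis, then $b^2=0$, and then the hypothesis with $\varepsilon+\eta$ substituted for $\varepsilon$, we get
$$(1+\eta b)(w+\varepsilon v)\equiv(1+\eta b)(1+\varepsilon b)w=\big(1+(\varepsilon+\eta)b\big)w\equiv(w+\varepsilon v)+\eta v .\tag{5}$$
By (3) again, this is the claim.

In particular $(\Pi+\varepsilon V,V)\in X(R[\varepsilon])$. Since $\operatorname{pr}(\Pi+\varepsilon V)=\mathbf x+\varepsilon\delta\mathbf x$, this pair is the image of $(\Pi,V)$ under the ring map $1+\varepsilon\delta:R\to R[\varepsilon]$. That is,
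$$\delta\Pi=V,\qquad\delta V=0 .$$
The second equation gives $\delta^2\mathbf x=\operatorname{pr}\delta V=0$, so the derivation $\delta^2$ is zero. The first then gives $\Pi\in S(R,\delta)$.

Consequently every dg map $\tau:R\to A$ gives an element $\tau\Pi\in S(A)$. Conversely, let $w\in S(A)$. Then $(w,dw)=(\tau\Pi,\tau V)$ for a unique $\tau$. Applying $\operatorname{pr}$ gives $d\tau\mathbf x=\tau\delta\mathbf x$, so $\tau$ is a dg map.

Thus $\tau\mapsto\tau\Pi$ is a natural bijection $\operatorname{Hom}_{\rm dg}(R,A)\cong S(A)$. This holds for $A[u,du]$ as well, so homotopies correspond. Together with Step 1, this proves Theorem A. ∎

The retraction $\rho$ and the homotopy (4) are natural, so they pass to inverse limits. The theorem therefore holds for complete parameter rings too.

## 4. The flat superconnection

Suppose that $(R,\Pi)$ represents QFT as in Theorem A, with $\delta=0$. Here $\Pi$ may be any representing solution, not only the one built above.

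Evaluate the representing bijection on the rings $k[e]/(e^2)$. Homotopic maps from $R$ to these rings are equal. So, by Step 1, the elements $(\partial_i\Pi)\varphi$ modulo $\mathfrak m_R$ are cocycles whose classes form a basis of $H$. We call this basis $\xi_i$.

Put $\hat P=\varprojlim P\otimes_\Lambda R/\mathfrak m_R^n$, and define $\hat C=\hat P\varphi$ likewise. Let $\hat H=R\otimes_kH$ and $\hat F=F[[\hbar,t]]$. The splitting of Section 2 identifies $\hat C$ with $(H\oplus F\oplus bF)[[\hbar,t]]$, which has no $\hbar$-torsion.

Let $\Omega=\Lambda[[t,dt]]=\prod_n\Omega^n$, with $|dt_i|=|t_i|+1$. In this section $d$ is its de Rham differential. For an $R$-module $M$ put $\Omega(M)=\prod_n\Omega^n\otimes_RM$. Define
$$m^\Pi=e^{\operatorname{ad}\Pi}m,\qquad\omega=-\gamma(\operatorname{ad}\Pi)(d\Pi)=\sum_idt_i\,\omega_i .$$
With $U=e^{-\Pi/\hbar}$, these are the commutator expansions of $U^{-1}mU$ and $\hbar U^{-1}dU$. We work in the Heisenberg picture; multiplication by $U$ gives the Schrödinger notation of [PTT].

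The master equation says $m^\Pi\varphi=0$, so $m^\Pi a\varphi=\hbar\{m^\Pi,a\}\varphi$. We may therefore define operators on $\Omega(\hat C)$ by
$$b_\Pi=\hbar^{-1}m^\Pi,\qquad\nabla^{\rm ch}=\hbar d+\omega .$$
Modulo $\mathfrak m_R$, the complex $(\hat C,b_\Pi)$ is $(C/\hbar C,b)$. The *versal Dirac module* is $\mathcal D_\Pi=H^*(\hat C,b_\Pi)$. Let $\Phi^0:\hat H\to\hat C$ be the $R$-linear map with $\Phi^0\xi_i=\omega_i\varphi$.

**Theorem B** ([PTT, Theorems 4.2, 4.4, 4.5]).

1. *The map $\Phi^0$ induces an isomorphism $R\otimes_kH\cong\mathcal D_\Pi$. Its image has a complementary subcomplex of $R$-modules. Every such complement has the form $E\oplus b_\Pi E$, with $b_\Pi$ injective on $E$.*

2. *Fix such an $E$. There is a unique pair consisting of an operator $\nabla$ on $\Omega(\hat H)$ and a degree zero $\Omega$-linear map $\Phi=\Phi^0+\Phi^1+\cdots:\Omega(\hat H)\to\Omega(\hat C)$, with $\Phi^n(\hat H)\subset\Omega^n\otimes_RE$ for $n\ge1$, such that*
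$$(\nabla^{\rm ch}-b_\Pi)\,\Phi=\Phi\,\nabla .\tag{6}$$
*Moreover $\nabla=\hbar d+A^1+A^2+\cdots$, where $A^n$ is a matrix of $n$-forms, and $\nabla^2=0$.*

*Proof.* Adjoin $d$ to the graded Lie algebra $\Omega(\hat P)$, with $\{d,a\}=da$ and $\{d,d\}=0$. The element $d+m$ has zero self-bracket. Hence so does its image $d+\omega+m^\Pi$ under the automorphism $e^{\operatorname{ad}\Pi}$. On $\Omega(\hat C)$ this says $(\hbar d+\omega+m^\Pi)^2=0$. Separating form degrees and cancelling $\hbar$, we see that $\nabla^{\rm ch}$ and $b_\Pi$ square to zero and anticommute. So $Q=\nabla^{\rm ch}-b_\Pi$ satisfies
$$Q^2=0,\qquad Q(\alpha c)=\hbar\,d\alpha\,c+(-1)^{|\alpha|}\alpha\,Qc\quad(\alpha\in\Omega).\tag{7}$$

*Part 1.* Since $b_\Pi\varphi=0$, the element $\nabla^{\rm ch}\varphi=\sum_i dt_i\,\Phi^0\xi_i$ is $b_\Pi$-closed. Hence $b_\Pi\Phi^0=0$. Modulo $\mathfrak m_R$, the cocycle $\Phi^0\xi_i$ represents $-\xi_i$. So the map
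$$\hat H\oplus\hat F\oplus\hat F\to\hat C,\qquad(h,f,f')\mapsto\Phi^0h+f+b_\Pi f'$$
is bijective modulo $\mathfrak m_R$. It is therefore bijective, by Lemma 1 with $L$ the coefficientwise extension of its reduction.

This gives the isomorphism and the complement $\hat F\oplus b_\Pi\hat F$. Any two complements are isomorphic as complexes, so all have the stated form.

*Part 2.* Let $Y=\Omega(\Phi^0\hat H\oplus E)$, and let $p$ be the projection onto $\Omega(b_\Pi E)$ with kernel $Y$. Put
$$Z=\{y\in Y:\ Qy\in Y\}.$$
By (7), $Z$ is an $\Omega$-submodule and $QZ\subset Z$. The map
$$Y\to\Omega(\hat H)\times\Omega(b_\Pi E),\qquad y=\Phi^0h+f\mapsto(h,\ pQy)$$
is the isomorphism $y\mapsto(h,-b_\Pi f)$ plus a term that raises form degree. By Lemma 1 it is bijective. So $y\mapsto h$ is an $\Omega$-linear isomorphism $Z\to\Omega(\hat H)$.

Let $\Phi$ be its inverse and set $\nabla=\Phi^{-1}Q\Phi$. Then (6) holds, and $\nabla$ inherits the Leibniz rule and $\nabla^2=0$ from (7).

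For $h\in\hat H$, write $\Phi h=\Phi^0h+f$. In form degree zero, $pQ\Phi h=0$ reads $b_\Pi f^0=0$. Hence $f^0=0$, and $Q\Phi h$ has no component of form degree zero. So $\Phi$ and $\nabla$ have the stated forms.

Finally, if $(\nabla',\Phi')$ is another such pair, then (6) forces $\Phi'$ to take values in $Z$. Hence $\Phi'=\Phi$, and then $\nabla'=\nabla$. ∎

Write $\Phi_i^n=\Phi^n\xi_i$ and $\nabla\xi_i=\sum_jA_{ij}\xi_j$. The components of (6) and of $\nabla^2=0$ are
$$\nabla^{\rm ch}\Phi_i^n=\sum_{l=0}^n\sum_jA_{ij}^{n+1-l}\,\Phi_j^l+b_\Pi\Phi_i^{n+1},$$
$$\hbar\,dA_{is}^n=\sum_{l=1}^n\sum_j(-1)^{|\xi_i|+|\xi_j|}A_{ij}^{n+1-l}A_{js}^l .$$
These are the two recursions of [PTT, Theorem 4.4], with Koszul signs taken for the total degree. The first one, for $n=0$, shows that $\hbar d+A^1$ is the connection induced by $\nabla^{\rm ch}$ on $\mathcal D_\Pi$.

The first recursion involves $\Phi^{n+1}$ only through $b_\Pi\Phi^{n+1}$. This is why uniqueness is stated relative to $E$, that is, relative to the three-term decomposition specified in [PTT, §4.1].

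## 5. Remarks on the definitions

Nothing in this section is used in the proofs above.

**Where the master equation is imposed.** We impose it in $P\varphi\otimes_\Lambda A$. In [PTT], this module is tacitly identified with its image in $N\otimes_\Lambda A$, for instance in the proof of quasi-smoothness. The identification is valid when $N/P\varphi$ has no $\hbar$-torsion. This includes their Weyl algebra examples, where $N=P\varphi$.

In general, imposing the equation in $N\otimes_\Lambda A$ would make Theorem A false. Take $P=N=\Lambda$, $m=0$ and $\varphi=\hbar$. The equation would be $\hbar\,d\pi=0$. This is vacuous when $\hbar=0$, so the tangent space would vanish, and the theorem would make every $\mathrm{QFT}(A)$ a point. But over $A=\Lambda[s]/(\hbar^2,s^2)$, concentrated in degree zero, $\hbar\pi$ would be a homotopy invariant. The solutions $0$ and $s$ would then be inequivalent.

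**The differential on $P\varphi$.** The Dirac module is computed with $\hbar^{-1}[m,-]$ in [PTT, Proposition 3.2], and we follow this. Later in [PTT] the differential is written as $m$. The factor $\hbar^{-1}$ cannot be dropped: $H^*(C,m)$ contains the $\hbar$-torsion module $bC/\hbar bC$, which is in general nonzero.

**Artin subalgebras.** In [PTT], homotopies are required to be defined over an Artin subalgebra of $A[u,du]$. Our homotopies have coefficients in $\mathfrak m[u,du]$, as in [M1] and in the tangent space computation of [PTT]. If $A$ is Artin, the finitely many coefficients of such a homotopy, together with their differentials, generate an Artin subalgebra.

**Transitivity.** We defined $\sim$ as the equivalence relation generated by homotopy. A single homotopy always suffices [M1], and the same method gives a direct proof.

**Proposition.** *Solutions $\pi_0$ and $\pi_1$ are the ends of a homotopy if and only if $\pi_1=\kappa\cdot\pi_0\cdot D\sigma$ for some $\kappa\in K(A)$ and $\sigma\in P_A^{-1}$. This is an equivalence relation.*

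*Proof.* Formula (4), with $\pi_0$ in place of $w$, proves "if".

For the converse, put $T=H\oplus F\oplus bF$. Each map $\partial_u:u\mathfrak m^n[u]\to\mathfrak m^n[u]$ is bijective. So Lemma 1 factors any homotopy as $\kappa\cdot c\cdot D\sigma$, with
$$\kappa\in(I\otimes_\Lambda u\mathfrak m[u])^0,\qquad c\in P_A^0\oplus(T\otimes_ku\mathfrak m[u])^0,\qquad\sigma\in(P\otimes_\Lambda u\mathfrak m[u])^{-1}.$$
By Lemma 2, $c$ is a solution. The $du$-component of (1) says that $\gamma(\operatorname{ad}c)(\partial_uc)$ vanishes in $C\otimes_\Lambda\mathfrak m[u]$. By Lemma 1, $\gamma(\operatorname{ad}c)$ induces a bijection from $T\otimes_k\mathfrak m[u]$ onto that module. Hence $\partial_uc=0$.

Evaluating at $u=0$ gives $c=\pi_0$, and evaluating at $u=1$ gives the required factorization of $\pi_1$. Finally, $D(P_A^{-1})$ is a subgroup of $G(A)$, because $\{D\sigma,D\sigma'\}=D\{\sigma,D\sigma'\}$. So the relation is that of lying in the same double coset. ∎

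Applying $\rho$ shows that a single homotopy also suffices for dg maps $R\to A$.
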